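# A short proof of uniqueness of tangent flows at infinity for curve shortening flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Seo, Su and Zhao proved that an ancient embedded planar curve shortening flow with finite entropy has a unique tangent flow at infinity. We deduce this from an elementary lower bound for the Gaussian length of a single curve. The proof treats closed and non-compact curves together and needs no sheeting theorem, graphical radius or spectral analysis. It gives exponential convergence and extends to immersed curves in $\mathbb R^n$. We also recover their graphical radius theorem as a corollary.

## 1. Introduction

A *curve* is a smooth proper immersion of $\mathbb R$ or $S^1$ into $\mathbb R^n$. Arcs and lengths are counted with multiplicity. The *entropy* of a curve $\Gamma$ is
$$\sup_{x_0\in\mathbb R^n,\ \lambda>0}\ (4\pi\lambda)^{-1/2}\int_\Gamma e^{-|x-x_0|^2/4\lambda}\,ds .$$

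An *ancient flow* is a smooth family of curves $M_t=\gamma(\cdot,t)$ with $\gamma_t=\gamma_{ss}$, on a time interval that we may assume contains $(-\infty,0)$. We take $\gamma$ to be proper on compact time intervals. This is the usual setting for Huisken's monotonicity formula, which [CSSZ1] also uses throughout. The flow has *finite entropy* if all $M_t$ have entropy at most some $\Lambda<\infty$.

A *tangent flow at infinity* is a limit, as measures, of the flows $\lambda_j^{-1}(M_{t_0+\lambda_j^2t}-x_0)$, $t<0$, with $\lambda_j\to\infty$. The *rescaled flow* is $\overline M_\tau=e^{\tau/2}M_{-e^{-\tau}}$.

We give new proofs of the main theorem of [CSSZ1] and of its quantitative version, which are Theorems 1.1 and 1.2 there.

**Theorem 1.** *An ancient finite-entropy flow embedded in $\mathbb R^2$ has a unique tangent flow at infinity. This tangent flow is a line with multiplicity $m\ge2$, unless the flow is a shrinking circle or a static line.*

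**Theorem 2.** *In Theorem 1, suppose the tangent flow is $\{x_2=0\}$ with multiplicity $m\ge2$. Then there is $\delta>0$ with the following properties.*

* *For each $\varepsilon>0$ and all sufficiently negative $\tau$, the set $\overline M_\tau\cap\{|y_1|<e^{-\delta\tau}\}$ consists of the graphs of smooth functions $u^1>\dots>u^m$ with slopes at most $\varepsilon$ in absolute value.*
* *For each $R>0$ and all sufficiently negative $\tau$, we have $\|u^i(\cdot,\tau)\|_{C^2([-R,R])}\le e^{4\delta\tau}$.*

### Previous proofs

The proof in [CSSZ1] begins with a sheeting theorem up to rotation. It then classifies ancient Brakke flows of entropy at most two, finds grim reapers at the sharp vertices, and counts vertices and inflection points. These results give a graphical radius estimate, which feeds an Allard–Almgren iteration.

The simplest earlier proof I know is due to Su and Zhao [SZ]. They take the sheeting theorem and the Sturmian analysis of distance functions from [CSSZ1], deduce a total curvature bound, and apply Neves's monotonicity argument [N] to the tangent angle. The angle must be single-valued, so their proof covers only non-compact curves. It gives no rate.

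The later classification of these flows [CSSZ2] uses Theorems 1 and 2 as input.

### What is new

For a curve $\Gamma$ with position vector $y$ and curvature vector $\kappa$, put
$$d\mu_\Gamma=\frac{e^{-|y|^2/4}}{\sqrt{4\pi}}\,ds,\qquad \phi=\kappa+\frac{y^\perp}{2},\qquad F=\int d\mu_\Gamma,\qquad D=\int|\phi|^2\,d\mu_\Gamma .$$
A *shrinker* is a curve with $\phi=0$. A line through the origin has $F=1$.

The new ingredient is Proposition 4. It says that a curve which crosses the unit ball $k$ times, and is not confined to a fixed larger ball, satisfies
$$k-F\le KD .$$
This is one half of a Łojasiewicz inequality. It is the only half that an ancient flow needs, because $F$ lies below its limit at $\tau=-\infty$. It is also easy to prove, because a lower bound for length follows from a calibration, whatever the curve does far from the origin. The result is the following theorem, which to my knowledge is new for immersed curves and for $n\ge3$.

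**Theorem 3.** *Let $M_t$ be an ancient finite-entropy flow of immersed curves in $\mathbb R^n$, and write $\mu_\tau=\mu_{\overline M_\tau}$. Then one of the following holds.*

**(i)** *The curves are closed, and $\overline M_{\tau_j}$ converges in $C^1$ to a closed shrinker for some $\tau_j\to-\infty$.*

**(ii)** *There are lines $\ell_1,\dots,\ell_m$ through $0$, not necessarily distinct, and constants $C$ and $a\in(0,\frac12]$ such that*
$$\Big|\int\psi\,d\mu_\tau-\sum_{i=1}^m\int\psi\,d\mu_{\ell_i}\Big|\le Ce^{a\tau}\|\psi\|_{C^1(\mathbb R^n)}\tag{1}$$
*for all $\tau\le0$ and all bounded $C^1$ functions $\psi$ with bounded gradient.*

Theorems 1 and 3 are proved in Sections 2–4. The only fact about the flow used for Theorem 3 is Huisken's monotonicity formula. Theorem 1 uses two more classical results, [AL] and [H2], only to recognize the circle in case (i). Theorem 2 is deduced afterwards, in Section 5. No result of [CSSZ1], [CSSZ2] or [SZ] is used.

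Deducing uniqueness from a Łojasiewicz inequality is Simon's method [S1]; see [Sch, CM] for mean curvature flow. The radial calibration below is modelled on Simon's proof of the Li–Yau inequality [S2]. The almost conserved quantity is the first integral of Abresch and Langer [AL].

## 2. A lower bound for Gaussian length

Let $y(s)$ be an arclength parametrization of a curve $\Gamma$ with entropy at most $\Lambda$. Taking $\lambda=2$ in the definition of entropy gives
$$\int e^{|y|^2/8}\,d\mu_\Gamma\le\sqrt2\,\Lambda .\tag{2}$$
Write
$$T=y',\qquad r=|y|,\qquad q=y\cdot T,\qquad p=y^\perp=y-qT,\qquad \rho=e^{-r^2/4}.$$
Then
$$r^2=q^2+|p|^2,\qquad rr'=q,\qquad q'=1+\kappa\cdot p=1+\phi\cdot p-\tfrac12|p|^2 .\tag{3}$$

Since $\rho'=-\frac12q\rho$ and $y\wedge p=-q\,y\wedge T$, we have
$$(\rho\,y\wedge T)'=\rho\,y\wedge\phi .$$
(In the plane, $\wedge$ is the determinant.) Note that $|y\wedge T|=|p|$. Integrating, and using Cauchy–Schwarz and (2), we get
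$$\sup_\Gamma\rho|p|\le b+C_\Lambda\sqrt D,\qquad\text{where } b:=\inf_\Gamma\rho|p| .\tag{4}$$

**Proposition 4.** *For each integer $k\ge1$ there are $R=R(k)>1$ and $K=K(k,\Lambda)\ge1$ with the following property. Let $\Gamma$ have entropy at most $\Lambda$ and be transverse to the unit sphere. If $\{r\le1\}$ consists of $k$ arcs and $\sup_\Gamma r>R$, then*
$$k-F\le KD .$$

*Proof.* We may assume $D<\infty$. Let $h=\max_{\{r\le1\}}|p|$, so that $h<1$ by transversality, and put $c=\sqrt{1-h^2}$. Each of the $k$ arcs starts with $q=r'\le-c$ and ends with $q=r'\ge c$. We bound $\int(1+|\phi|^2)\rho\,ds$ from below.

*Inside the unit ball.* By (3), $q'\le1+|\phi|^2$. Also $\rho=e^{-|p|^2/4}e^{-q^2/4}\ge c\,e^{-q^2/4}$. Hence $(1+|\phi|^2)\rho\ge c\,e^{-q^2/4}q'$, and so
$$\int_{\{r\le1\}}(1+|\phi|^2)\rho\,ds\ \ge\ kc\int_{-c}^{c}e^{-v^2/4}\,dv\ \ge\ 2kc^2\int_0^1e^{-v^2/4}\,dv .\tag{5}$$

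*Outside the unit ball.* Let $W(r)=\int_r^\infty e^{-v^2/4}dv$. Then
$$rW\le\int_r^\infty ve^{-v^2/4}\,dv=2\rho .$$
By (3),
$$(r')^2=1-\frac{|p|^2}{r^2},\qquad r''=\frac{|p|^2}{r^3}+\frac{\phi\cdot p}{r}-\frac{|p|^2}{2r}.$$
Therefore
$$\rho+\big(W(r)\,r'\big)'=\frac{|p|^2}{r^2}\Big(\rho-\frac{rW}2\Big)+W\Big(\frac{|p|^2}{r^3}+\frac{\phi\cdot p}{r}\Big)\ \ge\ \frac{W|p|^2}{2r^3}-\rho|\phi|^2 .$$
Here we used $\frac{|\phi||p|}{r}\le\frac{|p|^2}{2r^3}+\frac r2|\phi|^2$, and twice used $rW\le2\rho$.

Integrate over $\{r>1\}$. Each of the $2k$ boundary points contributes at least $cW(1)$ to $-\int(Wr')'\,ds$. Ends at infinity contribute nothing, since $W\to0$ and $|r'|\le1$. Moreover $|p|\ge be^{r^2/4}$, and $r$ takes every value in $[1,R]$. Thus
$$\int_{\{r>1\}}(1+|\phi|^2)\rho\,ds\ \ge\ 2kc\int_1^\infty e^{-v^2/4}\,dv+b^2\int_1^R\frac{W(v)\,e^{v^2/2}}{2v^3}\,dv .\tag{6}$$

*Conclusion.* Since $W(v)\ge e^{-(v+1)^2/4}$, the last integral tends to infinity with $R$. Choose $R$ so that it is at least $4k\sqrt{4\pi}$. Add (5) and (6), and use $c\ge c^2$ and $2\int_0^\infty e^{-v^2/4}dv=\sqrt{4\pi}$. This gives
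$$F+D\ \ge\ k(1-h^2)+4kb^2 .$$
By (4), $h\le e^{1/4}(b+C_\Lambda\sqrt D)$, so $h^2\le4b^2+4C_\Lambda^2D$. Hence $k-F\le(1+4kC_\Lambda^2)D$. ∎

## 3. Curves with small $D$

The next lemma is a standard compactness statement (compare [CSSZ1, Lemma 3.1]). Estimate (4) gives a quick proof.

**Lemma 5.** *Let $\Gamma_j$ be curves with entropy at most $\Lambda$, with $D(\Gamma_j)\to0$ and $F(\Gamma_j)\to m>0$. After passing to a subsequence, one of the following holds.*

**(a)** *The $\Gamma_j$ are closed and converge in $C^1$ to a closed shrinker.*

**(b)** *We have $\sup_{\Gamma_j}r\to\infty$, the number $m$ is an integer, and $\mu_{\Gamma_j}\to\sum_{i=1}^m\mu_{\ell_i}$ for some lines $\ell_i$ through $0$. For each $S\ge1$ and large $j$, the set $\{r\le S\}$ consists of $m$ arcs, which converge in $C^1$ to the diameters $\ell_i\cap\overline B_S$. If the $\Gamma_j$ are embedded in $\mathbb R^2$, the lines coincide.*

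*Proof.* Suppose first that $\sup_{\Gamma_j}r$ is bounded along a subsequence. These curves are closed. Their lengths are bounded above and away from zero, because $F\to m$. Also
$$y''=-\tfrac12\big(y-(y\cdot y')y'\big)+\phi,\qquad \phi\to0\ \text{in }L^2 .$$
So their constant-speed parametrizations are bounded in $W^{2,2}$, and a subsequence converges in $C^1$. The limit solves the same equation with $\phi=0$, so it is a smooth closed shrinker.

Otherwise $\sup_{\Gamma_j}r\to\infty$. Then $b\le\inf_{\Gamma_j}re^{-r^2/4}\to0$. Fix $S\ge1$. By (4), $p\to0$ uniformly on $\{r\le S\}$. This set has bounded length, so $\kappa=\phi-p/2\to0$ in $L^1$ on it.

At a critical point of $r^2$ we have $r=|p|$. Hence, for large $j$, there are no critical points with $\frac12\le r\le S$. So each component of $\{r\le S\}$ is an arc with endpoints on $\partial B_S$ that contains exactly one component of $\{r\le1\}$. On each such arc, $\min r\to0$ and $\int|\kappa|\,ds\to0$. The length bound also bounds the number of arcs.

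We may therefore pass to a subsequence along which this number is a constant $k$ and, for every $S$, the arcs converge in $C^1$ to the diameters cut out by fixed lines $\ell_1,\dots,\ell_k$. By (2), no Gaussian mass escapes to infinity. So $\mu_{\Gamma_j}\to\sum\mu_{\ell_i}$ against bounded continuous functions, and in particular $k=m$.

Finally, two planar arcs that are $C^1$-close to distinct diameters must intersect. ∎

## 4. Proofs of Theorems 3 and 1

The rescaled flow moves with normal velocity $\phi$. Huisken's formula [H1] reads
$$\frac d{d\tau}\int\psi\,d\mu_\tau=\int\big(\nabla\psi\cdot\phi-\psi|\phi|^2\big)\,d\mu_\tau .\tag{7}$$
For compactly supported $\psi$ this is the first variation of weighted length. Taking $\psi$ to be the square of a cutoff function shows that $D$ is locally integrable in $\tau$. By dominated convergence, (7) then holds in integrated form whenever $\|\psi\|_{C^1}<\infty$.

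In particular $F'=-D$ almost everywhere. Put
$$m=\lim_{\tau\to-\infty}F(\tau)\in(0,\Lambda],\qquad E(\tau)=m-F(\tau)=\int_{-\infty}^\tau D .$$

### Proof of Theorem 3

Suppose (i) fails. Then every sequence $\tau_j\to-\infty$ with $D(\tau_j)\to0$ has a subsequence as in Lemma 5(b). Such sequences exist because $D$ is integrable near $-\infty$. So $m$ is an integer, and $\mu_\tau\to\sum\mu_{\ell_i}$ along one sequence of times.

Let $K=K(m,\Lambda)$. We claim that
$$E(\tau)\le KD(\tau)\quad\text{for all sufficiently negative }\tau .$$
If not, there are $\tau_j\to-\infty$ with $KD(\tau_j)<E(\tau_j)\to0$. By Lemma 5(b), some $\overline M_{\tau_j}$ satisfies the hypotheses of Proposition 4 with $k=m$. This gives $E(\tau_j)\le KD(\tau_j)$, a contradiction.

Since $E'=D$, the claim gives $E(\tau)\le Ce^{2a\tau}$ for $\tau\le0$, with $a=1/(2K)$. By Cauchy–Schwarz,
$$\int_{-\infty}^\tau\sqrt D\ \le\ \sum_{i\ge0}\Big(\int_{\tau-i-1}^{\tau-i}D\Big)^{1/2}\le\ \sum_{i\ge0}\sqrt{E(\tau-i)}\ \le\ Ce^{a\tau}.$$
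The right side of (7) is at most $\|\psi\|_{C^1}(\sqrt{mD}+D)$ in absolute value. Integrating (7) up to $\tau$, starting from the times along which $\mu_\tau\to\sum\mu_{\ell_i}$, gives (1). ∎

### Proof of Theorem 1

Apply Theorem 3.

*Case (i).* The limit shrinker is a $C^1$ limit of simple closed curves, so it has turning number $\pm1$. By Abresch and Langer [AL], the only such closed shrinker is the circle of radius $\sqrt2$, traversed once.

For a simple closed curve of length $\mathcal L$, with intrinsic distance $l$, let
$$Q=\inf_{x\ne x'}\frac{|x-x'|}{(\mathcal L/\pi)\sin\big(\pi\, l(x,x')/\mathcal L\big)}\le1 .$$
Huisken's distance comparison theorem [H2] says that $Q(M_t)$ is nondecreasing, and is strictly increasing unless $M_t$ is a round circle. The quantity $Q$ is scale invariant, and $C^1$ convergence to the circle gives $Q(\overline M_{\tau_j})\to1$. Thus $Q(M_t)\equiv1$. So the flow is a shrinking circle, and its tangent flow at infinity is unique.

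*Case (ii).* By the last assertion of Lemma 5, the lines all equal one line $\ell$. By (1), $\overline M_\tau\to m\ell$ as measures. For any $(x_0,t_0)$, any $t<0$ and large $\lambda$,
$$\lambda^{-1}\big(M_{t_0+\lambda^2t}-x_0\big)=\sqrt{-t-\lambda^{-2}t_0}\ \,\overline M_\tau-\lambda^{-1}x_0,\qquad\tau=-\log(-t_0-\lambda^2t).$$
This converges to $m\ell$ as $\lambda\to\infty$. So every tangent flow at infinity, about every base point, is $m\ell$.

Suppose finally that $m=1$. Move an arbitrary point of the flow to the space-time origin. As just shown, this does not change $m$ or $\ell$. The origin is now a smooth point of the flow, so $F(\tau)\to1$ as $\tau\to+\infty$ as well. Hence $D=0$ almost everywhere, and $\mu_\tau$ is constant by (7). So $M_t=\ell$ for all $t<0$. Since the point was arbitrary, the flow is a static line. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. We use three standard facts.

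* **Weighted monotonicity** [E, Theorem 4.13]. Let $f\ge0$ be a polynomial with $(\partial_t-\partial_s^2)f\le0$ along a finite-entropy flow. For $z\in M_t$ and $t'<t$,
$$f(z)\le\int_{M_{t'}}f(x)\,\frac{e^{-|x-z|^2/4(t-t')}}{\sqrt{4\pi(t-t')}}\,ds .$$
* **Sturm's theorem** [A]. Let $f\not\equiv0$ solve $f_t=f_{ss}$ along the flow, with its zeros confined to a compact set on compact time intervals. Then the number of zeros is finite and nonincreasing, and it drops strictly across any time at which there is a multiple zero.
* **Interior estimates** [EH]. A graphical flow with bounded slope satisfies scale-invariant interior bounds on all higher derivatives.

The idea of using enclosed area in Step 3 comes from [CSSZ1, §§6–7].

**Step 1: a height bound.** Put $\alpha=a/2$. We show that
$$|x_2|\le C\big(|x_1|+\sqrt{-t}\,\big)^{1-\alpha}\qquad\text{for }x\in M_t,\ t\le-1.\tag{8}$$

Let $z\in M_t$, and put $\lambda=|z|+\sqrt{-2t}$ and $\tau=-2\log\lambda$. Apply weighted monotonicity with $f=x_2^2$ and $t'=-\lambda^2$. Since $|z|\le\lambda$ and $\lambda^2/2\le t-t'\le\lambda^2$, we get
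$$z_2^2\ \le\ \sqrt2\,\lambda^2\int y_2^2\,e^{|y|/2}\,d\mu_\tau\ \le\ C\lambda^2\Big(\int\frac{y_2^2}{1+|y|^2}\,d\mu_\tau\Big)^{1/2}\le\ C\lambda^{2-a}.$$
The second inequality is Cauchy–Schwarz with (2), and the third is (1).

If $|z_2|\le|z_1|+\sqrt{-t}$, this is (8). Otherwise it gives $|z_2|\le C|z_2|^{1-\alpha}$, so $|z_2|\le C$ and (8) holds again.

**Step 2: intersections with lines.** Let $L$ be a non-horizontal line. By (8), $L\cap M_t$ lies in the ball of radius $C_L|t|^{(1-\alpha)/2}$ about $0$. So Sturm's theorem applies to an affine function defining $L$.

After rescaling, the intersection points tend to $0$ as $t\to-\infty$. Along a sequence of times as in Lemma 5(b), there are therefore eventually exactly $m$ of them. Sturm's theorem now gives:

> $(*)$ We have $\#(L\cap M_t)\le m$ for $t\le-1$, with equality for sufficiently negative $t$. If equality holds at some time, then at every earlier time there are exactly $m$ intersections, all transverse.

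**Step 3: the sheets are long.** Apply $(*)$ to the vertical axis. For sufficiently negative $t$, its $m$ transverse crossings move smoothly and cut $M_t$ into pieces. Each bounded piece, together with a segment of the axis, encloses a region of some area $A(t)$. By the flow equation and Gauss–Bonnet,
$$-A'(t)=\theta_1+\theta_2>0,$$
where $\theta_1,\theta_2$ are the interior angles at the two corners.

By Lemma 5(b) and (1), there is $\eta>0$ such that $\theta_1+\theta_2\ge3$ whenever $\tau$ is sufficiently negative and $D(\tau)<\eta$. The set $\{\tau\le0:D(\tau)\ge\eta\}$ has finite measure, so the corresponding times fill a fraction $o(1)$ of $[t,t/2]$. Hence, for sufficiently negative $t$,
$$A(t)\ge A(t)-A(t/2)\ge|t| .$$

Put $\delta=\alpha/10$ and $w=|t|^{1/2+\delta}$. If the piece lay in the slab $\{|x_1|\le2w\}$, then (8) would give $A(t)\le Cw^{2-\alpha}=o(|t|)$, a contradiction. So every bounded piece leaves the slab. The unbounded pieces leave it too, by (8). Following $M_t$ in both directions from each crossing, we obtain $m$ disjoint arcs that cross the slab from one side to the other.

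**Step 4: the sheets are graphs.** Fix $\varepsilon\in(0,1]$. Let $z\in M_t$ with $|z_1|\le w$. Let $L$ be a line through $z$ that is vertical or has slope at least $\varepsilon$ in absolute value.

By (8), $|x_2|=o(w)$ on the part of $M_t$ in the slab. So for $t\le t(\varepsilon)$, every such line strictly separates the endpoints of each of the $m$ arcs. It therefore meets the curve at least $m$ times, both at time $t$ and at slightly later times. By $(*)$, it meets each arc exactly once, transversally, and meets no other part of $M_t$.

It follows that $M_t\cap\{|x_1|<w\}$ consists of $m$ disjoint graphs with slopes less than $\varepsilon$ in absolute value. They depend smoothly on $t$ by the implicit function theorem. Rescaling gives the functions $u^1>\dots>u^m$ on $|y|<e^{-\delta\tau}$.

**Step 5: the rate.** By (8), $|u^i(y,\tau)|\le C(1+|y|)e^{5\delta\tau}$. Each $u^i$ solves
$$u_\tau=\frac{u_{yy}}{1+u_y^2}-\frac y2u_y+\frac u2 .$$
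By the slope bound and the interior estimates, this is a uniformly parabolic linear equation whose coefficients have uniformly bounded derivatives on $|y|\le R+1$. The interior Schauder estimate gives
$$\|u^i(\cdot,\tau)\|_{C^2([-R,R])}\le C_Re^{5\delta\tau},$$
which is at most $e^{4\delta\tau}$ for sufficiently negative $\tau$. ∎
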